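\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{con}{Conventions}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\HOM}{\underline{\mathrm{Hom}}_k}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\title[Finiteness of maps to algebraically hyperbolic varieties]{Finiteness of maps to algebraically hyperbolic varieties: a proof by adding curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Javanpeykar and Kamenova proved that only finitely many morphisms from a connected projective variety to an algebraically hyperbolic, or merely $1$-bounded, projective scheme carry one given non-empty closed subset onto another. Their proof rests on the structure theorem of Hwang, Kebekus and Peternell for deformations of surjective morphisms. We give a short proof which does not use that theorem, generic semipositivity, or algebraic groups. It consists in showing that the velocities of the maps from a fixed pointed curve through a general point of the target form a finite set closed under addition.
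\end{abstract}

\maketitle

\section{Introduction}
This paper gives a simpler proof of the main finiteness theorem of Javanpeykar and Kamenova \cite{JK}. We work over an algebraically closed field $k$ of characteristic zero, and begin by recalling the two conditions on the target which that theorem concerns.

\begin{definition}\label{def:bounded}
Let $X$ be a projective scheme over $k$ with an ample line bundle $L$. We call $X$ \emph{$1$-bounded} if, for each smooth projective connected curve $C$, the integers $\deg g^\ast L$ are bounded as $g$ runs over the morphisms $C\to X$. We call $X$ \emph{algebraically hyperbolic} if the bound can be taken linear in the genus of $C$.
\end{definition}

Neither condition depends on $L$, and the first means that each scheme $\HOM(C,X)$ is of finite type. The second goes back to Demailly \cite{Demailly}, who showed that it holds for Kobayashi hyperbolic complex projective varieties and asked about the converse. One therefore expects the finiteness properties of Kobayashi hyperbolic spaces to have algebraic counterparts.

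\subsection{Finiteness properties of bounded varieties}
The result we reprove is \cite[Theorem~1.12]{JK}. It contains the algebraically hyperbolic case \cite[Theorem~1.8]{JK}.

\begin{theorem}[Javanpeykar--Kamenova]\label{thm:main}
Suppose that the projective $k$-scheme $X$ is $1$-bounded. Let $Y$ be a connected reduced projective $k$-scheme, and let $B\subset Y$ and $A\subset X$ be closed subsets with $B\neq\emptyset$. Then only finitely many morphisms $f\colon Y\to X$ satisfy $f(B)=A$.
\end{theorem}

No smoothness, normality or irreducibility is assumed. As in \cite[Theorem~1.6]{JK}, the theorem has the following consequence.

\begin{corollary}\label{cor:aut}
Let $X$ be a reduced $1$-bounded projective $k$-scheme.
\begin{enumerate}
\item A connected reduced projective $k$-scheme has only finitely many surjective morphisms to $X$.
\item The surjective endomorphisms of $X$ form a finite group, namely $\Aut(X)$.
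\end{enumerate}
\end{corollary}

For Kobayashi hyperbolic targets, finiteness of surjective maps is due to Noguchi \cite{Noguchi}, after work of Horst \cite{Horst87,Horst90}. The analytic form of Theorem \ref{thm:main} is \cite[Corollary~6.6.8]{Kobayashi}.

\begin{remark}
The words ``connected'' and ``reduced'' are not attached to $Y$ in the statement of \cite[Theorem~1.12]{JK}, but both have to be understood. Take for $X$ a curve of genus two, and for $A$ and $B$ single points. There are infinitely many $f$ with $f(B)=A$ if $Y$ consists of two points, and also if $Y=\Spec k[\epsilon]/(\epsilon^2)$.
\end{remark}

\subsection{From boundedness to rigidity}
The difficulty in Theorem \ref{thm:main} is to show that a surjective morphism onto a $1$-bounded variety cannot move. In \cite{JK} this is deduced from the theorem of Hwang, Kebekus and Peternell \cite{HKP}, by which deformations of a surjection onto a normal non-uniruled variety come from automorphisms of a finite cover. The proof of that theorem combines Miyaoka's generic semipositivity theorem, the Mehta--Ramanathan theorem, and the nefness on general curves of the vector bundle attached to a finite cover. Positive-dimensional groups of automorphisms are then excluded with the structure theory of algebraic groups.

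Our argument replaces all of these steps. Let $X$ be normal, integral and $1$-bounded, and fix a pointed curve $(C,c)$. We show that any two morphisms $g,h\colon C\to X$ sending $c$ to the same general point $x$ extend to a morphism
\[
G\colon C\times C\to X,\qquad G(t,c)=g(t),\quad G(c,s)=h(s).
\]
The restriction of $G$ to the diagonal again sends $c$ to $x$, now with velocity $g'(c)+h'(c)$. Only finitely many velocities occur, so all are zero. But a moving family of surjections onto $X$, parametrized by $C$, would give a non-zero velocity at a general point.

The main outside input is Mori's theorem on the existence of rational curves (Theorem \ref{thm:mori}), used once to show that a Jacobian determinant has no zeros. It adds no new dependence, since a quantitative form of it already underlies Miyaoka's theorem. Our argument uses boundedness, and does not recover the more general result of \cite{HKP}.

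\subsection{Related results}
Section \ref{S2} is standard. Properness and finiteness of evaluation maps are obtained as in \cite[\S3]{JK}, while one Hodge-type inequality replaces the inductions of \cite[\S9]{JK}; see also \cite{KL}. The Jacobian computation in Lemma \ref{lem:etale} is also known. Hwang and Peternell use it for torus orbits in the proof of \cite[Proposition~3.2]{HP}, and to our knowledge the use of the Miyaoka--Mori criterion for such finiteness questions goes back to Horst and Noguchi.

The nearest predecessor of Section \ref{S3} is Horst's theorem \cite{Horst87}, recalled in \cite[Proposition~2.5]{HP}. It says that a compact family of finite surjections onto a manifold of non-negative Kodaira dimension comes from automorphisms of a cover. Our contribution is the addition of curves in Lemma \ref{lem:addition} and Proposition \ref{prop:velocity}, which makes covers and their automorphisms unnecessary. For an extension of the finiteness theorem to pseudo-bounded varieties, see \cite[\S6]{JX}.

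\subsection{Outline of paper}
Section \ref{S2} shows that moduli spaces of maps to a $1$-bounded scheme are projective, with finite evaluation maps. Section \ref{S3} treats curves through a general point. Theorem \ref{thm:main} and Corollary \ref{cor:aut} are deduced in Section \ref{S4}.

\begin{con}
Schemes and morphisms are over $k$, points are $k$-points, and closed subsets carry their reduced structure. From now on a \emph{variety} is an integral separated scheme of finite type. Unless otherwise qualified, a \emph{curve} is smooth, projective and connected. A \emph{rational curve} is the image of a non-constant morphism from $\PP^1$. We freely use resolution of singularities, generic smoothness, Bertini's theorem and Zariski's main theorem.
\end{con}

\section{Moduli of maps to bounded varieties}\label{S2}
For projective schemes $X$ and $Y$, the morphisms $Y\to X$ are parametrized by a scheme $\HOM(Y,X)$. It is a disjoint union of quasi-projective schemes, one for each Hilbert polynomial of the graph \cite[\S4.c]{FGA}. A point $y$ of $Y$ defines the evaluation map
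\[
e_y\colon \HOM(Y,X)\to X,\qquad f\mapsto f(y).
\]
This section relies on four classical facts.
\begin{enumerate}
\item[(a)] Ample divisors $M$ and $N$ on a projective variety of dimension $d\geq 1$ satisfy $(N^d)(M^d)^{d-1}\leq (N\cdot M^{d-1})^d$ \cite[Theorem~1.6.1]{Laz}.
\item[(b)] The closed subvarieties of bounded degree in a fixed projective space have finitely many Hilbert polynomials \cite[\S2]{FGA}.
\item[(c)] A rational map from a smooth variety to a projective scheme without rational curves is a morphism \cite[Corollary~1.44]{Debarre}.
\item[(d)] (Rigidity lemma.) Let $P$ and $Y$ be varieties with $P$ proper. A morphism from $P\times Y$ to a projective scheme which contracts one fibre $P\times\{y\}$ factors through $Y$ \cite[\S4]{Mumford}.
\end{enumerate}

\begin{lemma}\label{lem:basic}
A $1$-bounded projective scheme $X$ has no rational curves, and every scheme finite over $X$ is $1$-bounded.
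\end{lemma}
\begin{proof}
Composing a non-constant morphism $\PP^1\to X$ with the maps $z\mapsto z^m$ would give unbounded degrees. The second assertion holds because ample line bundles stay ample under finite pull-back.
\end{proof}

\begin{proposition}\label{prop:hom}
Let $X$ be a $1$-bounded projective scheme and $Y$ a smooth projective variety. Then $\HOM(Y,X)$ is projective, and $e_y$ is finite for every $y\in Y$.
\end{proposition}
\begin{proof}
We may assume that $d=\dim Y\geq 1$. Choose very ample classes $L$ on $X$ and $M$ on $Y$, and a curve $C\subset Y$ cut out by $d-1$ members of $|M|$. For the resulting embedding of $Y\times X$, the graph of $f\colon Y\to X$ has degree $(M+f^\ast L)^d$. By (a),
\[
(M+f^\ast L)^d\leq \big((M+f^\ast L)\cdot M^{d-1}\big)^d=\big(M^d+\deg (f|_C)^\ast L\big)^d.
\]
The right-hand side is bounded independently of $f$, so $\HOM(Y,X)$ is quasi-projective by (b).

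A morphism to $\HOM(Y,X)$ from a dense open subset of a curve $C'$ defines a rational map $C'\times Y\dashrightarrow X$. By (c) and Lemma \ref{lem:basic}, it extends over all of $C'$. Hence $\HOM(Y,X)$ is projective.

Finally, let $P$ be an irreducible component of a fibre of $e_y$. The universal morphism $P\times Y\to X$ contracts $P\times\{y\}$, so it factors through $Y$ by (d). Thus $P$ is a point, and the proper morphism $e_y$ is finite.
\end{proof}

\begin{corollary}\label{cor:pointed}
Let $X$ be a $1$-bounded projective scheme and $Y$ a connected reduced projective scheme. For $y\in Y$ and $x\in X$, the set $\mathcal F$ of morphisms $f\colon Y\to X$ with $f(y)=x$ is finite.
\end{corollary}
\begin{proof}
Let $Y'$ be an irreducible component of $Y$ containing a point at which the members of $\mathcal F$ take finitely many values. Proposition \ref{prop:hom}, applied to a resolution of $Y'$, shows that they have finitely many restrictions to $Y'$. They then take finitely many values at every point of $Y'$. Starting from $y$, we reach all components in this way, because $Y$ is connected. As $Y$ is reduced, a morphism is determined by its restrictions to the components.
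\end{proof}

\section{Adding curves through a general point}\label{S3}
In this section $X$ is a \emph{normal} $1$-bounded projective variety of dimension $n$. We fix a curve $C$, a point $c\in C$, and a non-zero tangent vector $\xi$ at $c$. The \emph{velocity} of a morphism $g\colon C\to X$ is $g'(c)=dg(\xi)\in T_{g(c)}X$.

Put $H=\HOM(C,X)_{\mathrm{red}}$. By Proposition \ref{prop:hom}, this scheme is projective and $e_t\colon H\to X$ is finite for every $t\in C$.

\begin{definition}
A point $g\in H$ is \emph{good} if the morphism
\[
\Phi\colon C\times H\to C\times X,\qquad (t,u)\mapsto (t,u(t)),
\]
is \'etale at every point of $C\times\{g\}$.
\end{definition}

We obtain good points from the following theorem, for which see \cite{MM} or \cite[Theorem~1.13]{KM}. A proof without reduction modulo $p$ was recently given in \cite{GX}.

\begin{theorem}[Mori]\label{thm:mori}
Let $V$ be a smooth projective variety and $g\colon C\to V$ a morphism from a curve with $\deg g^\ast T_V>0$. Then each point of $g(C)$ lies on a rational curve in $V$.
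\end{theorem}

\begin{lemma}\label{lem:etale}
There is a dense open subset $X^\circ\subset X$ such that every $g\in H$ with $g(c)\in X^\circ$ is good.
\end{lemma}
\begin{proof}
Since $e_c$ is finite, $\dim H\leq n$. It suffices to find a dense open set of good points in each $n$-dimensional irreducible component of $H$. The remaining points then lie in a closed subset of dimension less than $n$, and we let $X^\circ$ be the complement of its image under $e_c$.

Let $U$ be a smooth non-empty open subset of $H$ contained in such a component. The map $e_c\colon U\to X$ is dominant. Choose a projective resolution $\pi\colon\widetilde X\to X$ and lift the evaluation $C\times U\to X$ to a rational map $\tilde e\colon C\times U\dashrightarrow\widetilde X$. Its indeterminacy locus has codimension at least two, hence dimension less than $n$, and so does not dominate $U$. After shrinking $U$, we may therefore assume that $\tilde e$ is a morphism. Write $\tilde e_t=\tilde e(t,\cdot)$. After shrinking $U$ again, $\tilde e_c$ is \'etale and $\pi$ is an isomorphism over a neighbourhood of $e_c(U)$.

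Let $g\in U$ and put $\tilde g=\tilde e(\cdot,g)$. The differentials at $g$ of the maps $\tilde e_t$ form a homomorphism
\[
T_gU\otimes_k\OO_C\longrightarrow \tilde g^\ast T_{\widetilde X}
\]
of vector bundles of rank $n$. Its determinant does not vanish at $c$. If it vanished elsewhere, we would have $\deg \tilde g^\ast T_{\widetilde X}>0$, and Theorem \ref{thm:mori} would give a rational curve through $\tilde g(c)$. The map $\pi$ cannot contract this curve, since $\pi^{-1}(g(c))$ is a single point. This contradicts Lemma \ref{lem:basic}. Hence $\tilde e_t\colon U\to\widetilde X$ is \'etale for every $t\in C$.

In particular $\tilde e_t(U)$ is open. On this open set $\pi$ has finite fibres, because $e_t|_U=\pi\circ\tilde e_t$ has finite fibres. As $X$ is normal, Zariski's main theorem shows that $\pi$ restricts to an open immersion on $\tilde e_t(U)$. So $e_t\colon U\to X$ is \'etale, with image in the smooth locus, for every $t$. The differential of $\Phi$ at $(t,g)\in C\times U$ is block triangular, with diagonal blocks the identity and $(de_t)_g$. It is invertible, so all points of $U$ are good.
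\end{proof}

The next lemma is the main step. Its proof applies the idea behind the rigidity lemma to the infinitesimal neighbourhoods of $c$.

\begin{lemma}\label{lem:addition}
Let $g,h\in H$ be good points with $g(c)=h(c)$. Then there is a morphism $G\colon C\times C\to X$ with $G(t,c)=g(t)$ and $G(c,s)=h(s)$ for all $s,t\in C$.
\end{lemma}
\begin{proof}
We look for a lift of $g$ along $e_c\colon H\to X$ which takes the value $h$ at $c$. The fibre product
\[
C\times_{g,X,e_c}H=\{(t,u)\in C\times H \mid u(c)=g(t)\}
\]
is finite over $C$. Since $h$ is good, it is \'etale over $C$ at $(c,h)$. Its irreducible component $D$ through $(c,h)$ is therefore a projective variety, finite and surjective over $C$. We claim that $D\to C$ is injective.

Let $r\geq 1$, let $S=\Spec(\OO_{C,c}/\mathfrak m_c^{\,r})\subset C$, and consider
\[
\psi\colon D\times S\to C\times X,\qquad ((t,u),s)\mapsto (t,u(s)).
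\]
On $D\times\{c\}$, the morphism $(t,u)\mapsto (t,g)$ lifts $\psi$ along $\Phi$, because $u(c)=g(t)$ on $D$. Now $\Phi$ is \'etale in a neighbourhood of $C\times\{g\}$, and $D\times S$ is a nilpotent thickening of $D\times\{c\}$. So this lift extends uniquely to a lift $D\times S\to C\times H$ of $\psi$. Its first component is $((t,u),s)\mapsto t$. Its second component has set-theoretic image $\{g\}$, and so lands in an affine open subset of $H$. As $D$ is projective and integral,
\[
\Gamma(D\times S,\OO_{D\times S})=\Gamma(S,\OO_S).
\]
The second component therefore factors through a morphism $\gamma\colon S\to H$, and the lifting property reads
\[
u|_S=e_t\circ\gamma\qquad\text{for every point }(t,u)\in D.
\]
The right-hand side does not involve $u$. Thus, if $(t,u_1)$ and $(t,u_2)$ lie in $D$, then $u_1$ and $u_2$ agree on $S$. This holds for every $r$, so $u_1=u_2$, which proves the claim.

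In characteristic zero, a finite bijective morphism of varieties is birational. Since $C$ is normal, $D\to C$ is an isomorphism. Hence $D$ is the graph of a morphism $\lambda\colon C\to H$ with $\lambda(c)=h$ and $\lambda(t)(c)=g(t)$. Take $G(t,s)=\lambda(t)(s)$.
\end{proof}

\begin{proposition}\label{prop:velocity}
Every morphism $g\colon C\to X$ with $g(c)\in X^\circ$ satisfies $g'(c)=0$.
\end{proposition}
\begin{proof}
Fix $x\in X^\circ$. Since $e_c$ is finite, so is the set
\[
\Sigma=\{g'(c)\mid g\in H,\ g(c)=x\}\subset T_xX.
\]
Any $g,h\in H$ sending $c$ to $x$ are good by Lemma \ref{lem:etale}. With $G$ as in Lemma \ref{lem:addition}, the morphism $t\mapsto G(t,t)$ sends $c$ to $x$ and has velocity
\[
dG(\xi,\xi)=dG(\xi,0)+dG(0,\xi)=g'(c)+h'(c).
\]
So $\Sigma$ is closed under addition, and contains all positive multiples of each of its elements. As $\Sigma$ is finite and $k$ has characteristic zero, $\Sigma=\{0\}$.
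\end{proof}

\section{Proofs of main results}\label{S4}
We first treat surjective morphisms from a smooth variety. Corollary \ref{cor:pointed} then gives the general case.

\begin{proposition}\label{prop:sur}
A smooth projective variety $Y$ has only finitely many surjective morphisms to a $1$-bounded projective variety $X$.
\end{proposition}
\begin{proof}
Each such morphism lifts to a surjection onto the normalization of $X$, which is $1$-bounded by Lemma \ref{lem:basic}. So we may assume that $X$ is normal. A morphism $Y\to X$ is surjective exactly when its differential has rank at least $\dim X$ at some point. The surjective morphisms thus form an open subset of $\HOM(Y,X)$, and this scheme is projective by Proposition \ref{prop:hom}.

Suppose that this open subset is infinite. Then there are a curve $C$ and a non-constant morphism $C\to\HOM(Y,X)$, $t\mapsto f_t$, such that all but finitely many $f_t$ are surjective. For $y\in Y$ define $g_y\colon C\to X$ by $g_y(t)=f_t(y)$. Some $g_{y_0}$ is non-constant, so we can choose $c\in C$ with $f_c$ surjective and $g_{y_0}'(c)\neq 0$. Let $X^\circ$ be the open set attached to $(C,c)$ by Lemma \ref{lem:etale}. The sets
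\[
\{y\in Y\mid g_y'(c)\neq 0\}\qquad\text{and}\qquad \{y\in Y\mid g_y(c)\in X^\circ\}=f_c^{-1}(X^\circ)
\]
are open and non-empty in the irreducible variety $Y$. They must meet, which contradicts Proposition \ref{prop:velocity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $A\neq\emptyset$. Fix an irreducible component $A'$ of $A$. A morphism $f$ with $f(B)=A$ maps one of the finitely many irreducible components of $B$ onto $A'$. It therefore suffices to treat the case in which $A$ and $B$ are irreducible.

By Lemma \ref{lem:basic}, $A$ is $1$-bounded. Apply Proposition \ref{prop:sur} to a resolution of $B$ and to $A$. It shows that the morphisms $f$ with $f(B)=A$ have finitely many restrictions to $B$. They thus take finitely many values at a chosen point of $B$. By Corollary \ref{cor:pointed}, each value is taken by only finitely many $f$.
\end{proof}

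\begin{proof}[Proof of Corollary \ref{cor:aut}]
For (1), take $B=Y$ and $A=X$ in Theorem \ref{thm:main}. For (2), a surjective endomorphism of $X$ permutes the connected components of $X$ and maps each onto a connected component. By (1) there are finitely many such endomorphisms. If $f$ is one of them, then $f^{b}\circ f^a=f^a$ for some $a,b\geq 1$. Since $f^a$ is surjective and $X$ is reduced, $f^b$ is the identity, and $f$ is an automorphism.
\end{proof}

\end{document}
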